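\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Step-reinforced random walks without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary step distribution on $\RR^d$, we prove that a step-reinforced random walk with parameter $\alpha<1/2$ is recurrent or transient according as the ordinary random walk is, and that for $\alpha\ge1/2$ it is transient in every genuine dimension $d\ge2$. This contains Bertoin's conjecture on planar recurrence under a second moment assumption. In dimension one with $\alpha>1/2$, we show that the critical moment has order $1/\alpha$.
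\end{abstract}
\maketitle

\section{General introduction}

\subsection{The model and background}

A step-reinforced random walk either repeats one of its earlier steps or takes a new one. The mechanism goes back to Simon \cite{Si}, and the best known example is the elephant random walk \cite{ST}.

\begin{definition}[SRRW]
Let $\mu$ be a probability measure on $\RR^d$ and let $\alpha\in[0,1)$. Take independent random variables $(\Theta_n)_{n\ge1}$, $(\xi_n)_{n\ge2}$, $(U_n)_{n\ge2}$, where $\Theta_n$ has law $\mu$, $\xi_n$ is Bernoulli with mean $\alpha$, and $U_n$ is uniform on $\{1,\dots,n-1\}$. Put $X_1=\Theta_1$ and, for $n\ge2$,
\[
X_n=X_{U_n}\ \text{ if }\xi_n=1,\qquad X_n=\Theta_n\ \text{ if }\xi_n=0.
\]
Then $S_n=X_1+\dots+X_n$ is the step-reinforced random walk (SRRW) with parameter $\alpha$ and step distribution $\mu$. The associated ordinary walk is $S^0_n=\Theta_1+\dots+\Theta_n$.
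\end{definition}

We use the terminology of Qin \cite{Q}. A walk is \emph{recurrent} if $\liminf\|S_n\|\le R$ a.s.\ for some constant $R$, and \emph{transient} if $\|S_n\|\to\infty$ a.s. It is \emph{genuinely $d$-dimensional} if the support of $\mu$ spans $\RR^d$. Assumption $A(p)$ means that $\EE\|X_1\|^p<\infty$ and $\EE X_1=0$.

Qin \cite{Q} determined when the SRRW is recurrent, under $A(2)$ if $d=1$ or $\alpha>1/2$, and under $A(2+\delta)$ otherwise. That paper records Bertoin's conjecture that $A(2)$ suffices for recurrence when $d=2$ and $\alpha<1/2$. We prove this as a special case of a criterion valid for every $\mu$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $S$ be a genuinely $d$-dimensional SRRW with parameter $\alpha\in[0,1)$ and arbitrary step distribution $\mu$.
\begin{enumerate}[(i)]
\item Let $\alpha<1/2$ and $d\ge1$. If $S^0$ is transient, then $S$ is transient. If $S^0$ is recurrent, then $S$ is recurrent, and in fact $\liminf\|S_n\|=0$ a.s.
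\item If $\alpha\ge1/2$ and $d\ge2$, then $S$ is transient.
\item If $\alpha=1/2$, $d=2$ and $A(2)$ holds, then $\log\|S_n\|/\log n\to1/2$ a.s.
\end{enumerate}
\end{theorem}

Thus the Chung--Fuchs test \cite{CF} holds unchanged for $\alpha<1/2$. If $\phi$ is the characteristic function of $\mu$, then $S$ is recurrent when
\[
\sup_{0<s<1}\int_{[-1,1]^d}\re\frac1{1-s\phi(\theta)}\,d\theta=\infty,
\]
and transient otherwise. The recurrent cases include all centered laws on $\RR$, the Cauchy law, and some planar laws of infinite variance. For $d\ge2$, the theorem classifies every pair $(\alpha,\mu)$: the walk is recurrent exactly when $\alpha<1/2$ and $S^0$ is recurrent.

It remains to consider $d=1$ and $\alpha\ge1/2$. A nonzero mean gives transience by the law of large numbers \cite{HZ}. For centered steps we have the following result.

\begin{theorem}\label{line}
Let $d=1$ and $\alpha\in[1/2,1)$, and let $\mu\ne\delta_0$ satisfy $A(1)$.
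\begin{enumerate}[(i)]
\item If $\alpha>1/2$ and $\EE|X_1|^{1/\alpha}<\infty$, then $S_n/n^\alpha$ converges a.s.\ to a nonzero limit. In particular, $S$ is transient.
\item If $\alpha=1/2$ or $\EE|X_1|^{1/\alpha}=\infty$, then $S$ is recurrent, provided that
\begin{equation}\label{reg}
\limsup_{x\to\infty}\frac{x\,\EE(|X_1|;|X_1|>x)}{\EE(X_1^2;|X_1|\le x)}<\infty.
\end{equation}
\item Condition \eqref{reg} cannot be omitted when $\alpha>1/2$: for each such $\alpha$ there is a symmetric integrable law on $\mathbb Z$ with $\EE|X_1|^{1/\alpha}=\infty$ for which $S$ is transient.
\end{enumerate}
\end{theorem}

Condition \eqref{reg} holds under $A(2)$, and in the domain of attraction of any stable law of index in $(1,2]$; see \cite[Section XVII.5]{F}. For instance, centered stable steps of index $\beta\in(1,2]$ give a recurrent walk if and only if $\alpha\le1/\beta$.

\begin{corollary}\label{cor}
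Under $A(2)$, a genuinely $d$-dimensional SRRW is recurrent if $d=1$ and $\alpha\le1/2$, or if $d=2$ and $\alpha<1/2$. In all other cases it is transient.
\end{corollary}

One case is not fully resolved here. For $d=1$ and $\alpha\ge1/2$, we have no general criterion for laws that are not integrable or that fail \eqref{reg}.

\subsection{Previous results on step-reinforced random walks}

Recurrence and transience of the elephant random walk were studied by Coletti and Papageorgiou \cite{CP} on $\mathbb Z$ and by Qin \cite{Q0} on $\mathbb Z^d$. Curien and Laulin \cite{CL} gave another proof of planar recurrence by comparison with the simple random walk. The extension to general steps in \cite{Q} uses Lyapunov functions, and the extra moment there controls the errors in Taylor expansions.

Peres and Qin \cite{PQ} proved, without moment assumptions, that a fixed ball has probability $O(n^{-d/2})$ at time $n$ if $\mu$ is not carried by a hyperplane. So for $d\ge3$, Theorem \ref{main} is due to them. Their bound is not summable for $d\le2$, which is the new part of the theorem. Convergence of $S_n/n^\alpha$ for heavy-tailed steps was obtained by Businger \cite{Bu} and Bertoin \cite{B2} under stronger assumptions than those of Theorem \ref{line}(i). That the limit is nonzero was proved under $A(2)$ in \cite{Q}.

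We use the representation of the walk by percolation on a random recursive tree, due to K\"ursten \cite{K} and Businger \cite{Bu}, and the standard embedding of this tree in a Yule process (see e.g.\ \cite{BB}). Peres and Qin obtain anti-concentration from the isolated vertices, and we apply their idea to larger clusters as well. The exponent $\Psi$ in Lemma \ref{lower} is the one that appears in Bertoin's noise reinforced L\'evy processes \cite{B1}. The correctors in Lemma \ref{corrector} are in the spirit of the perturbed test function method \cite{Ku}.

\subsection{Organization of the paper}

Section \ref{overview} sets up the Fourier method and gives the required facts about clusters. Section \ref{super} treats transience for $\alpha>1/2$, Section \ref{diffusive} treats $\alpha<1/2$, and Section \ref{critical} treats the critical planar walk. Theorem \ref{line}(ii) is proved in Section \ref{dimone}, and the proofs are assembled in Section \ref{final}.

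\section{Overview and introduction to the proofs}\label{overview}

\subsection{Notation and some preliminary results}

We assume $\alpha>0$ from now on. The letters $c,C$ denote positive constants that may change from line to line. Let $\FF_n$ be generated by the variables $\Theta_j,\xi_j,U_j$ with $j\le n$, and write $\EE_n=\EE(\,\cdot\mid\FF_n)$. Given $\FF_n$, the step $X_{n+1}$ has law $(1-\alpha)\mu+\frac\alpha n\sum_{j\le n}\delta_{X_j}$. In particular, every $X_n$ has law $\mu$.

Let $a_n=\prod_{j=1}^{n-1}(1+\alpha/j)\sim n^\alpha/\Gamma(1+\alpha)$. If $\EE h(X_1)=0$, then by induction
\begin{equation}\label{mart}
\frac1{a_n}\sum_{j\le n}h(X_j)=\sum_{j\le n}\frac{h(X_j)-\EE_{j-1}h(X_j)}{a_j},
\end{equation}
and this is a martingale.

We use three classical facts. First, either $S^0$ a.s.\ visits every neighborhood of $0$ infinitely often, or its expected number of visits to every bounded set is finite \cite[Section 5.4]{D}. Second, a random vector $\zeta$ satisfies Esseen's inequality \cite{E}
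\begin{equation}\label{esseen}
\sup_x\PP(\|\zeta-x\|\le R)\le C(R,\theta_0,d)\int_{[-\theta_0,\theta_0]^d}|\EE e^{\ii\theta\cdot\zeta}|\,d\theta .
\end{equation}
Third, put $\mathcal Q(\zeta,\lambda)=\sup_x\PP(x\le\zeta\le x+\lambda)$. Independent real variables $\zeta_j$ satisfy the Kolmogorov--Rogozin inequality (see \cite{E}), with an absolute constant:
\begin{equation}\label{KR}
\mathcal Q\Big(\sum_j\zeta_j,\lambda\Big)\le C\Big(\sum_j\big(1-\mathcal Q(\zeta_j,\lambda)\big)\Big)^{-1/2}.
\end{equation}

\subsection{The Fourier method}

For $\theta\in\RR^d$, usually omitted from the notation, let
\begin{gather*}
\phi=\EE e^{\ii\theta\cdot X_1},\qquad\psi=1-\phi,\qquad\sigma^2=1-|\phi|^2,\\
Z_n=e^{\ii\theta\cdot S_n},\qquad Y_n=e^{\ii\theta\cdot X_n}-\phi,\qquad D_n=\sum_{j\le n}Y_j,\qquad\Delta_n=\frac{D_n}n.
\end{gather*}
Then $\EE|Y_n|^2=\sigma^2$ and
\begin{equation}\label{onestep}
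\EE_nY_{n+1}=\alpha\Delta_n,\qquad\EE_nZ_{n+1}=Z_n(\phi+\alpha\Delta_n).
\end{equation}
For $s\in[1/2,1)$ put $z=1-s\phi=1-s+s\psi$, $b=|z|$ and $r=\re z$. We have
\begin{equation}\label{basic}
1-s\le r\le b\le2,\qquad|\psi|\le2b,\qquad\sigma^2+|\psi|^2=\EE|1-e^{\ii\theta\cdot X_1}|^2=2\re\psi\le4r.
\end{equation}
For a bounded adapted sequence $H$ and $m\ge1$, define
\[
\cR_m(H)=\sum_{n\ge m}s^{n-m}\EE_m(Z_nH_n),\qquad(\cD H)_n=\EE_n(e^{\ii\theta\cdot X_{n+1}}H_{n+1})-\phi H_n.
\]
Separating the term $n=m$ gives the summation by parts formula
\begin{equation}\label{parts}
z\cR_m(H)=Z_mH_m+s\cR_m(\cD H).
\end{equation}
In particular, $V_m=\cR_m(1)$ and $W_m=\cR_m(\Delta)$ satisfy
\begin{equation}\label{VW}
zV_m=Z_m+\alpha sW_m.
\end{equation}

Discounted occupation times of $S$ are integrals of $\re V_m$ over $\theta$, and those of $S^0$ are integrals of $\re(1/z)=r/b^2$. For asymmetric $\mu$, this can be much smaller than $|1/z|$, so $W_m$ has to be controlled on the scale $r/b$. For $\alpha<1/2$, two more applications of \eqref{parts} achieve this. They give an upper bound for the occupation time after any stopping time, which together with a first moment lower bound yields recurrence.

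For $d=2$ and $\alpha=1/2$, the expected number of visits to a ball can be infinite. We therefore divide the expected number of visits during $[2^k,2^{k+1})$ by the expected number of returns that follow one visit. This bounds the probability of a visit by $Ck^{-3/2}$, whatever the tails of $\mu$.

\subsection{Connection to random recursive trees}

Join $n$ to $U_n$ whenever $\xi_n=1$. The components of the resulting forest are called clusters, and their smallest vertices are called roots. Let $c_{i,n}$ be the cluster with root $i$ in the forest on $\{1,\dots,n\}$, or the empty set if $i$ is not a root. The forest is independent of the spins $(\Theta_i)$, and
\begin{equation}\label{forest}
S_n=\sum_{i\le n}|c_{i,n}|\,\Theta_i.
\end{equation}

Let $\cN_l(n)$ be the number of clusters of size $l$ at time $n$. Define the Yule--Simon weights by $\pi_1=(1-\alpha)/(1+\alpha)$ and $(1+\alpha l)\pi_l=\alpha(l-1)\pi_{l-1}$ for $l\ge2$. Then $\pi_l\asymp l^{-1-1/\alpha}$. If $g(l)=O(l^\gamma)$ for some $\gamma<1/\alpha$, summation by parts gives
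\begin{equation}\label{YS}
\sum_l\pi_lg(l)=(1-\alpha)g(1)+\alpha\sum_ll\pi_l\big(g(l+1)-g(l)\big).
\end{equation}
Hence $\sum l\pi_l=1$, and $\sum l^2\pi_l=1/(1-2\alpha)$ if $\alpha<1/2$.

\begin{lemma}\label{counts}
If $\alpha<1/2$, then $\sum_ll^2\EE\cN_l(n)\le n/(1-2\alpha)$ and
\[
\vartheta_n:=\sum_ll^2\,\EE|\cN_l(n)/n-\pi_l|\longrightarrow0.
\]
If $\alpha\ge1/2$, then
\begin{equation}\label{cf}
|\EE Z_n|\le\exp\Big(-cn\sum_{l\le n^{1/7}}l^{-1-1/\alpha}\sigma^2(l\theta)\Big)+Cn^{-10}.
\end{equation}
\end{lemma}

\begin{proof}
The differences $d_l(n)=\EE\cN_l(n)-n\pi_l$ satisfy
\[
d_l(n+1)=\Big(1-\frac{\alpha l}n\Big)d_l(n)+\frac{\alpha(l-1)}nd_{l-1}(n).
\]
For $l\le n$, the coefficients are nonnegative and their sum is at most $1$. For $l>n$, both $\EE\cN_l(n+1)$ and $(n+1)\pi_l$ lie in $[0,1]$. So $|d_l(n)|\le1$ by induction.

Changing one pair $(\xi_j,U_j)$ replaces at most two clusters by at most two others. McDiarmid's bounded differences inequality therefore gives
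\begin{equation}\label{McD}
\PP(|\cN_l(n)-n\pi_l|\ge t+1)\le2e^{-t^2/(2n)}.
\end{equation}
If $\alpha\ge1/2$ and $l\le n^{1/7}$, then $n\pi_l\ge cn^{4/7}$. Thus, with probability at least $1-Cn^{-10}$, we have $\cN_l(n)\ge n\pi_l/2$ for all these $l$. Now \eqref{cf} follows from \eqref{forest} and $|\phi|\le e^{-\sigma^2/2}$.

Let $\alpha<1/2$. The sequence $m_n=\sum l^2\EE\cN_l(n)$ satisfies $m_1=1$ and $m_{n+1}=(1+2\alpha/n)m_n+1$. Hence $m_n\le n/(1-2\alpha)=n\sum l^2\pi_l$. It follows that $\vartheta_n\le2\sum l^2\EE(\pi_l-\cN_l(n)/n)^+$, which tends to $0$ by \eqref{McD} and dominated convergence.
\end{proof}

The next lemma is needed only for Theorem \ref{line}. Given $K>1$, call $i$ \emph{regular} if $K^{-1}\le|c_{i,n}|(i/n)^\alpha\le K$ for all $n\ge i$.

\begin{lemma}\label{yule}
There are $K,c>0$, depending only on $\alpha$, such that the following hold a.s.
\begin{enumerate}[(i)]
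\item The limit $\rho_i=\lim_n|c_{i,n}|/n^\alpha$ exists, and it lies in $(0,\infty)$ for each root $i$.
\item The variables $M_i=\sup_{n\ge i}|c_{i,n}|(i/n)^\alpha$ satisfy $\sum_{i\le n}M_i^2=O(n)$.
\item For each $\delta\in(0,1)$, all large $n$ and all $0\le m\le n-n^\delta$, the interval $(m,n]$ contains at least $c(n-m)$ regular vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Grow the forest in continuous time, each vertex producing a vertex of its own cluster at rate $\alpha$ and a new root at rate $1-\alpha$. The size of the $k$th cluster at age $t$ is $\mathcal Y_k(t)$, where the $\mathcal Y_k$ are independent Yule processes of rate $\alpha$. Recall that $e^{-\alpha t}\mathcal Y_k(t)$ is an $L^2$-bounded martingale with a positive limit.

The total population is a Yule process of rate $1$. So if $t_n$ is the birth time of vertex $n$, then $t_n-\log n$ converges. This proves (i). It also shows that $e^{\alpha(t_n-t_i)}(i/n)^\alpha\in[1/2,2]$ for all large $i$ and all $n\ge i$. Doob's inequality and the law of large numbers now give (ii).

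Choose $K$ so that the independent events $\{2/K\le e^{-\alpha t}\mathcal Y_k(t)\le K/2\text{ for all }t\}$ have probability at least $1/2$. Hoeffding's inequality and the Borel--Cantelli lemma give two properties for large $n$. Every interval in (iii) contains at least $(1-\alpha)(n-m)/2$ roots. In every interval of at least $(1-\alpha)n^\delta/2$ indices $k\le n$, at least a third of the events occur. Together these prove (iii).
\end{proof}

\section{Proofs of the main results}

For $\alpha\ge1/2$ and $d\ge2$, Section \ref{final} reduces the problem to the case
\begin{equation}\label{ND}
d=2,\qquad\sigma^2(\theta)\ge c\|\theta\|^2\quad\text{for }\theta\in[-1,1]^2.
\end{equation}
For $d=1$, we put $Q(x)=\EE\min(X_1^2/x^2,|X_1|/x)$. In the setting of Theorem \ref{line}, summing inside the expectation gives
\begin{equation}\label{series}
\sum_nQ(n^\alpha)<\infty\quad\Longleftrightarrow\quad\alpha>1/2\ \text{ and }\ \EE|X_1|^{1/\alpha}<\infty.
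\end{equation}

\subsection{Proof for the superdiffusive regime}\label{super}

\begin{proposition}\label{supertwo}
If $\alpha>1/2$ and \eqref{ND} holds, then $S$ is transient.
\end{proposition}

\begin{proof}
Let $\theta\in[-1,1]^2$. If $\|\theta\|>n^{-1/7}$, the term $l=1$ in \eqref{cf} gives $|\EE Z_n|\le Cn^{-10}$. Otherwise, the sum in \eqref{cf} is at least $cn^\delta\|\theta\|^2$, where $\delta=(2-1/\alpha)/7>0$. By \eqref{esseen}, $\PP(\|S_n\|\le R)=O(n^{-1-\delta})$ for every $R$, and this is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}(i)]
Use \eqref{mart} with $h(x)=x$, and split $X_j$ according to whether $|X_j|\le j^\alpha$. By \eqref{series}, the small parts give an $L^2$-bounded martingale and the large parts give an absolutely convergent series. So $W=\lim S_n/n^\alpha$ exists a.s.

Given the forest, $W$ is the sum of $\sum_{i\le k}\rho_i\Theta_i$ and a variable independent of $\Theta_1,\dots,\Theta_k$. There are infinitely many roots, and $\mu$ is not a point mass. Letting $\lambda\downarrow0$ and then $k\to\infty$ in \eqref{KR} gives $\PP(W=0)=0$.
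\end{proof}

\begin{proof}[Proof of Theorem \ref{line}(iii)]
Let $A$ be the SRRW with step law $\mu_p=(1-p)\delta_0+\frac p2(\delta_1+\delta_{-1})$. We claim that for every $\eta>0$ there are $\eps,T>0$ such that, for all small $p$,
\begin{equation}\label{lazy}
\PP\big(|A_n|\ge\eps(np)^\alpha\text{ for all }n\ge T/p\big)\ge1-\eta.
\end{equation}
Let $W=\lim A_n/n^\alpha$ and $t>0$. Each regular $i\le(4Kt)^{-1/\alpha}/p$ has $\rho_i\ge4tp^\alpha$. So \eqref{KR}, applied given the forest, and Lemma \ref{yule}(iii) yield
\[
\limsup_{p\to0}\PP(|W|\le tp^\alpha)\le Ct^{1/(2\alpha)}.
\]
By \eqref{mart} and Doob's inequality,
\[
\EE\sup_{n\ge T/p}|A_n/a_n-\Gamma(1+\alpha)W|^2\le CT^{1-2\alpha}p^{2\alpha}.
\]
Taking $t$ small and then $T$ large proves \eqref{lazy}.

We use spins $\Theta_i=\sum_{j\ge0}x_j\zeta_{ij}$, where the $\zeta_{ij}$ are independent with laws $\mu_{p_j}$, and $x_0=p_0=n_0=1$. Let $S^{(j)}$ be the walk \eqref{forest} built from the terms of index at most $j$.

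Suppose that $S^{(j-1)}$ has been defined. By part (i), there are $n_j>n_{j-1}$ and $M$ such that, with probability at least $1-2^{-j}$,
\[
j\le|S_n^{(j-1)}|\le Mn^\alpha\quad\text{for all }n\ge n_j.
\]
Take $\eps,T$ from \eqref{lazy} with $\eta=2^{-j}$, and put $L=\max(2,2M/\eps,2MT^\alpha)$. Set $x_j=\lceil Lp_j^{-\alpha}\rceil$, with $p_j$ so small that \eqref{lazy} holds and $p_j(x_j+n_j)\le2^{-j}$.

Write $S^{(j)}=S^{(j-1)}+x_jA$. On the event in \eqref{lazy}, for each $n$ either $A_n=0$ or $x_j|A_n|\ge2Mn^\alpha$. Hence $|S_n^{(j)}|\ge j$ for all $n\ge n_j$, with probability at least $1-2^{1-j}$. Moreover, $S$ and $S^{(j)}$ agree up to time $n_{j+1}$ except with probability at most $\sum_{l>j}n_lp_l\le2^{-j}$. By the Borel--Cantelli lemma, $S$ is transient.

Finally, $\EE|\Theta_1|\le\sum p_jx_j<\infty$. Restricting to the events that exactly one $\zeta_{1j}$ with $j\ge1$ is nonzero gives $\EE|\Theta_1|^{1/\alpha}\ge c\sum_{j\ge1}p_jx_j^{1/\alpha}=\infty$.
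\end{proof}

\subsection{Proof for the diffusive regime}\label{diffusive}

In this section $\alpha<1/2$, and $\chi=\alpha+1/2\in(2\alpha,1)$. Unless indicated otherwise, constants depend only on $\alpha$ and $d$. In particular, they do not depend on $\theta$ or $s$.

\subsubsection{A moment estimate}
Consider the centered vectors $\mathbf Y_j=(Y_j,Y_j^2-\EE Y_1^2)\in\mathbb C^2\cong\RR^4$. They satisfy $\|\mathbf Y_j\|\le6$ and $\EE\|\mathbf Y_j\|^2\le20r$. Put
\[
\mathbf D_n=(D_n,D_n')=\sum_{j\le n}\mathbf Y_j,\qquad v_n=\|\mathbf D_n\|^2+\sum_{j\le n}\|\mathbf Y_j\|^2,\qquad u_n^{(p)}=(1+v_n)^p-1.
\]
For $p\in[1,2]$ we have $\max(v_n,v_n^p)\le u_n^{(p)}\le C(v_n+v_n^p)$ and $\EE u_1^{(p)}\le Cr$.

\begin{lemma}\label{moment}
There is $p_0\in(1,2]$ such that, for $p\in[1,p_0]$ and $n\ge m\ge1$,
\begin{align}
\EE_nu_{n+1}^{(p)}&\le(1+\chi/n)u_n^{(p)}+Cr\big(1+(nb)^{p-1}\big),\label{drift}\\
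\EE_mu_n^{(p)}&\le C(n/m)^\chi u_m^{(p)}+Cnr\big(1+(nb)^{p-1}\big).\label{iter}
\end{align}
\end{lemma}

\begin{proof}
Since $v_{n+1}-v_n=2\mathbf D_n\cdot\mathbf Y_{n+1}+2\|\mathbf Y_{n+1}\|^2$, we have
\[
\EE_n(v_{n+1}-v_n)\le2\alpha v_n/n+Cr,\qquad\EE_n(v_{n+1}-v_n)^2\le C(1+v_n)(r+v_n/n).
\]
For $t\ge-1$ and $p\in[1,2]$, Bernoulli's inequality gives $(1+t)^p\le1+pt+(p-1)t^2$. Therefore
\[
\EE_nu_{n+1}^{(p)}-u_n^{(p)}\le(1+v_n)^{p-1}\Big(\big(2\alpha p+C(p-1)\big)\frac{v_n}n+Cr\Big),
\]
with $C$ independent of $p$. Choose $p_0$ with $2\alpha p_0+C(p_0-1)<\chi$. We have $(1+v_n)^{p-1}v_n\le u_n^{(p)}$ and, for any $\eta>0$,
\[
r(1+v_n)^{p-1}\le r+\eta v_n^p/n+r(nr/\eta)^{p-1}.
\]
Taking $\eta$ small proves \eqref{drift}. Iterating it gives \eqref{iter}, because $\chi<1$.
\end{proof}

Fix $\eps\in(0,1/4]$ with $p:=1+\eps<p_0$, and write
\[
u_n=u_n^{(p)},\qquad\omega(t)=\min(t^{-\chi},t^{-1-2\eps}).
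\]

\subsubsection{Two correctors}
Let $\beta_j=a_j/j$ and $g_n=a_n^{-1}\sum_{j\ge n}(s\phi)^{j-n}\beta_j$. Then
\begin{equation}\label{g}
g_n=\frac1n+s\phi\Big(1+\frac\alpha n\Big)g_{n+1},\quad
|g_n|\le C\min\Big(\frac1{(nb)^\alpha},\frac1{nb}\Big),\quad
\Big|g_n-\frac1{nz}\Big|\le\frac2{(nb)^2}.
\end{equation}
The identity follows from the definition. The partial sums of $(s\phi)^j$ are bounded by $2/b$ and $\beta_j$ decreases, so Abel's inequality gives $|g_n|\le2/(nb)$. If $nb<1$, apply it only to $j\ge1/b$ and sum the earlier terms in absolute value. For the last bound, write
\[
zg_n=\frac1n-\frac{s\phi}{a_n}\sum_{j\ge n}(s\phi)^{j-n}(\beta_j-\beta_{j+1}),
\]
and note that $\beta_j-\beta_{j+1}=(1-\alpha)\beta_j/(j+1)$ also decreases.

\begin{lemma}\label{corrector}
For $m\ge1$ and $t=mb$,
\[
|W_m-g_mZ_mD_m|\le C\omega(t)u_m+C\,\frac rb\,\min(1,t^{-\eps}).
\]
\end{lemma}

\begin{proof}
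Put
\[
\gamma_n=\EE_nY_{n+1}^2=\EE Y_1^2+\alpha D_n'/n,\qquad B_n=\alpha\Delta_n^2+\gamma_n/n,\qquad\lambda_n=v_n+nr.
\]
These satisfy
\begin{equation}\label{sizes}
|\Delta_n|^2\le\lambda_n/n^2,\qquad|\gamma_n|\le\EE_n|Y_{n+1}|^2\le4\lambda_n/n,\qquad|B_n|\le5\lambda_n/n^2.
\end{equation}
By \eqref{onestep}, $\EE_n((\phi+Y_{n+1})D_{n+1})=\phi(1+\alpha/n)D_n+nB_n$. Apply \eqref{parts} to the sequence $g_nD_n$ and use the identity in \eqref{g}. This gives
\begin{equation}\label{firstcorr}
W_m-g_mZ_mD_m=s\,\cR_m\big((ng_{n+1}B_n)_n\big).
\end{equation}

\emph{Case $t\ge1$.} Taking absolute values in \eqref{firstcorr} would lose a logarithm, so we truncate $B_n$ and sum by parts again. For $w\in\mathbb C\cong\RR^2$, let $F(w)=w^2/(1+|w|^2/b^2)$. By scaling,
\begin{gather*}
|F(w)|\le\min(|w|,b)^2,\qquad|F(w)-w^2|\le|w|^2\min(1,|w|/b),\\
\|\nabla F(w)\|\le C\min(|w|,b),\qquad\|\nabla^2F(w)\|\le C.
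\end{gather*}
Set
\[
H_n=\alpha F(\Delta_n)+\frac{\gamma_n}n,\qquad\cE_n=\frac{\lambda_n}{n^3}+\frac{\lambda_n}{n^2}\min(|\Delta_n|,b).
\]
We claim that
\begin{equation}\label{secondcorr}
|ng_{n+1}B_n-H_n/z|\le C\cE_n/b^2,\qquad|(\cD H)_n|\le C\cE_n.
\end{equation}
The first bound follows from \eqref{sizes}, the bound on $F(w)-w^2$, and $|ng_{n+1}-1/z|\le4/(nb^2)$. For the second, write
\[
(\cD H)_n=\alpha\Delta_nH_n+\EE_n\big((\phi+Y_{n+1})(H_{n+1}-H_n)\big),
\]
and estimate the four resulting terms.
\begin{itemize}
\item We have $|\Delta_nF(\Delta_n)|\le|\Delta_n|^2\min(|\Delta_n|,b)\le\cE_n$.
\item Since $r\le b$, we have $r|\Delta_n|\le r\min(|\Delta_n|,b)+|\Delta_n|^2$. Therefore $|\Delta_n\gamma_n|/n\le4r|\Delta_n|/n+v_n/n^3\le C\cE_n$.
\item The increment $\zeta=\Delta_{n+1}-\Delta_n=(Y_{n+1}-\Delta_n)/(n+1)$ satisfies
\[
|\EE_n\zeta|\le|\Delta_n|/n,\qquad\EE_n|Y_{n+1}\zeta|\le C\lambda_n/n^2,\qquad\EE_n|\zeta|^2\le C\lambda_n/n^3.
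\]
By Taylor's formula, the increment of $F(\Delta_n)$ contributes at most
\[
C\min(|\Delta_n|,b)\big(|\Delta_n|/n+\lambda_n/n^2\big)+C\lambda_n/n^3\le C\cE_n.
\]
\item Since $\gamma_n/n=(1-\alpha)\EE Y_1^2/n+\alpha n^{-2}\sum_{j\le n}Y_j^2$, we have $\EE_n|\gamma_{n+1}/(n+1)-\gamma_n/n|\le C\lambda_n/n^3$.
\end{itemize}
This proves \eqref{secondcorr}. Together with \eqref{firstcorr} and \eqref{parts}, it gives
\[
|W_m-g_mZ_mD_m|\le\frac{|H_m|}{b^2}+\frac C{b^2}\sum_{n\ge m}\EE_m\cE_n.
\]
The first term is at most $5v_m/t^2+5r/(bt)$. For the sum, use $\min(1,x)\le x^{2\eps}$, $nb\ge1$ and \eqref{iter} to get
\[
\frac{\EE_m\cE_n}{b^2}\le\frac{\EE_m(\lambda_n+\lambda_n^p)}{n(nb)^{1+2\eps}}\le C\,\frac{(n/m)^\chi u_m+nr(nb)^\eps}{n(nb)^{1+2\eps}}.
\]
The sum over $n\ge m$ is at most $Ct^{-1-2\eps}u_m+Ct^{-\eps}r/b$, as required.

\emph{Case $t<1$.} Split \eqref{firstcorr} at $T=\lceil1/b\rceil$. By \eqref{g}, \eqref{sizes}, the first case and \eqref{iter}, its modulus is at most
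\[
C\sum_{m\le n<T}(nb)^{-\alpha}\Big(\frac{(n/m)^\chi u_m}n+r\Big)+C\,\EE_mu_T+\frac{Cr}b\le Ct^{-\chi}u_m+\frac{Cr}b.\qedhere
\]
\end{proof}

\subsubsection{Occupation after a stopping time}
For $R>0$, the function $f_R(x)=\prod_{j=1}^d(1-|x_j|/R)^+$ is the characteristic function of a probability measure $\nu_R$. Let
\[
G_R(s)=\sum_{n\ge0}s^n\EE f_R(S_n^0)=\int\frac r{b^2}\,d\nu_R .
\]
This is nondecreasing in $s$ and at least $1$. We have the weak type bound
\begin{equation}\label{weak}
\nu_R(b\le t)\le4tG_R(s),\qquad t>0.
\end{equation}
This is trivial unless $1-s\le t\le1/2$. In that range, put $s'=1-t\le s$. On $\{b\le t\}$ we have $|1-s'\phi|\le2t$ and $\re(1-s'\phi)\ge t$. Hence $G_R(s)\ge G_R(s')\ge\nu_R(b\le t)/(4t)$.

\begin{proposition}\label{upper}
There is $q>1$, depending only on $\alpha$, such that every stopping time $\tau\ge1$ satisfies
\[
\EE\Big(\sum_{j\ge0}s^jf_R(S_{\tau+j}-S_\tau);\,\tau<\infty\Big)\le CG_R(s)\,\PP(\tau<\infty)^{1-1/q}.
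\]
\end{proposition}

\begin{proof}
Choose $q\in(1,2]$ with $pq\le p_0$ and $\chi q<1$. Choose $0<\delta<\min(\eps,\chi-2\alpha,1-\chi q)$. Put
\[
w(t)=\min(t,1/t)^\delta,\qquad\tilde\omega=\omega^q/w,\qquad\tilde u_n=u_n^{(pq)}.
\]
With $t=mb$, \eqref{g} gives
\[
|g_mD_m|\le C\min(t^{-\alpha},t^{-1})\sqrt{u_m}\le C\omega(t)u_m+Cw(t).
\]
For $L\ge1$, we have $\omega u_m\le Lw+(Lw)^{1-q}(\omega u_m)^q$, and $u_m^q\le C\tilde u_m$. So Lemma \ref{corrector} implies
\begin{equation}\label{Wbound}
|W_m|\le C\big(r/b+Lw(mb)+L^{1-q}\tilde\omega(mb)\tilde u_m\big).
\end{equation}

The sequence $n^\chi\tilde\omega(nb)$ is nonincreasing. Let
\[
\mathcal M_n=n^\chi\tilde\omega(nb)\,\tilde u_n\prod_{j=1}^{n-1}(1+\chi/j)^{-1}\asymp\tilde\omega(nb)\tilde u_n.
\]
Then $\EE\mathcal M_1\le Cr\tilde\omega(b)$, and \eqref{drift} gives
\[
\EE_n\mathcal M_{n+1}\le\mathcal M_n+Cr\,\tilde\omega(nb)\max(1,nb)^{pq-1}.
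\]
The function $\tilde\omega(t)\max(1,t)^{pq-1}$ equals $t^{-\chi q-\delta}$ for $t\le1$ and $t^{-1-\eps q+\delta}$ for $t\ge1$. It is decreasing and integrable, so the drift terms sum to at most $Cr/b$. Optional stopping and Fatou's lemma yield
\begin{equation}\label{stop}
\EE\big(\tilde\omega(\tau b)\tilde u_\tau;\,\tau<\infty\big)\le Cr/b.
\end{equation}

Splitting dyadically according to the value of $mb$ and using \eqref{weak}, we get $\int w(mb)b^{-1}d\nu_R\le CG_R(s)$ uniformly in $m$. Let $P=\PP(\tau<\infty)$, which we may assume positive. The expectation in the statement equals $\int\re\EE(V_\tau/Z_\tau;\tau<\infty)\,d\nu_R$. By \eqref{VW}, \eqref{Wbound} and \eqref{stop}, it is at most
\[
PG_R(s)+\int\frac{\EE(|W_\tau|;\tau<\infty)}b\,d\nu_R\le CG_R(s)\,(LP+L^{1-q}).
\]
Take $L=P^{-1/q}$.
\end{proof}

\subsubsection{The lower bound and recurrence}

\begin{lemma}\label{lower}
There is $c>0$ such that, for every $N\ge1$, $A\in\FF_N$ and $\eta>0$,
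\[
\re\EE(V_N;A)\ge\big(c\,\PP(A)-\eta\big)\frac r{b^2}-C(N,\eta)\,b^{-\chi}.
\]
\end{lemma}

\begin{proof}
For any $b_0>0$, \eqref{VW} and Lemma \ref{corrector} give $|V_N|\le C(N,b_0)$ when $b\ge b_0$. So it suffices to treat small $b$.

\emph{Step 1: the effective exponent.} Write $\psi_l=\psi(l\theta)$ and
\[
\kappa_l=\psi_{l+1}-\psi_l-\psi=-\EE\big((1-e^{\ii\theta\cdot X_1})(1-e^{\ii l\theta\cdot X_1})\big).
\]
By \eqref{basic},
\[
|\kappa_l|\le4lr,\qquad|\psi_{l+1}-\psi_l|\le\EE|1-e^{\ii\theta\cdot X_1}|\le2\sqrt b,\qquad|\psi_l|\le2\min(1,l\sqrt b).
\]
By \eqref{YS}, $\Psi:=\sum\pi_l\psi_l$ equals $\psi+\kappa$, where $\kappa=\alpha\sum l\pi_l\kappa_l$ satisfies $|\kappa|\le Cr$. Put $\tilde z=1-s+s\Psi=z+s\kappa$. Since $\re\tilde z\ge\pi_1r$ and $|\tilde z-z|\le Cr$, we obtain
\begin{equation}\label{ztilde}
|\tilde z|\asymp b,\qquad\re(1/\tilde z)\ge cr/b^2.
\end{equation}
Moreover, \eqref{VW} can be rewritten as
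\begin{equation}\label{Vtilde}
\tilde zV_N=Z_N+s\cR_N(\alpha\Delta+\kappa).
\end{equation}

\emph{Step 2: the error in one step.} For $n\ge N$, let
\[
e_n=\EE\big(Z_n(\alpha\Delta_n+\kappa);A\big)=\EE\big(Z_{n+1}-Z_n+\Psi Z_n;A\big).
\]
Put $h(b)=\sum l^2\pi_l\min(1,l\sqrt b)$, which tends to $0$ with $b$. We claim that
\begin{equation}\label{en}
|e_n|\le C(N)\big(n^{\alpha-1}\sqrt b+b^{3/2}+r\vartheta_n+rh(b)\big).
\end{equation}
Let $\Pi_n$ be the conditional expectation of $Z_n$ given $\FF_N$ and the forest. It is the product of the factors $e^{\ii|c_{i,n}|\theta\cdot\Theta_i}$ for $i\le N$ and $\phi(|c_{i,n}|\theta)$ for $i>N$. Let $\Pi_n^{(i)}$ be the same product without its $i$th factor. Averaging over $(\xi_{n+1},U_{n+1})$ turns $\Pi_n-\Pi_{n+1}$ into
\[
(1-\alpha)\psi\Pi_n+\frac\alpha n\sum_{i\le N}|c_{i,n}|(1-e^{\ii\theta\cdot\Theta_i})\Pi_n+\frac\alpha n\sum_{i>N}|c_{i,n}|(\psi+\kappa_{|c_{i,n}|})\Pi_n^{(i)}.
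\]
In the first sum, replace $1-e^{\ii\theta\cdot\Theta_i}$ by $\psi+\kappa_{|c_{i,n}|}$. The spins are independent of the forest and $\EE\sum_{i\le N}|c_{i,n}|=Na_n/a_N$, so the $L^1$ error is at most $C(N)n^{\alpha-1}\sqrt b$. In the second sum, replace $\Pi_n^{(i)}$ by $\Pi_n$. By Lemma \ref{counts}, the $L^1$ error is at most
\[
C\sum_l\frac{\EE\cN_l(n)}n\,l(b+lr)\min(1,l\sqrt b)\le Cb^{3/2}+Cr\big(h(b)+\vartheta_n\big).
\]
The expression has become $(\psi+\alpha\sum_ll\kappa_l\cN_l(n)/n)\Pi_n$, which is within $Cr\vartheta_n$ of $\Psi\Pi_n$ in $L^1$. This proves \eqref{en}.

Fix $L\ge1$ and let $m=\lceil L/b\rceil$, so that $m\ge N$ for small $b$. From \eqref{en},
\begin{equation}\label{early}
\sum_{N\le n<m}|e_n|+\frac{|e_m|}b\le C(N,L)\,b^{1/2-\alpha}+o(1)\frac rb.
\end{equation}
Here $o(1)\to0$ as $b\to0$, for fixed $N,L$ and uniformly in $\theta,s$.

\emph{Step 3: times after $m$.} Lemma \ref{moment} gives $\EE u_m\le Cmr(mb)^\eps$ and $\EE|D_m|^2\le Cmr$. By Lemma \ref{corrector} and \eqref{g},
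\[
\EE|W_m-g_mZ_mD_m|\le CL^{-\eps}r/b,\qquad\EE|W_m|\le CL^{-\eps}.
\]
By \eqref{VW}, the quantity $\cR_m(\alpha\Delta+\kappa)=\alpha W_m+\kappa V_m$ equals
\[
\frac{Z_m(\alpha\Delta_m+\kappa)}z+\alpha(W_m-g_mZ_mD_m)+\Big(mg_m-\frac1z\Big)\alpha Z_m\Delta_m+\frac{\alpha s\kappa}zW_m.
\]
We have $|mg_m-1/z|\le2/(Lb)$ and $|\EE(\alpha Z_m\Delta_m;A)|\le|e_m|+Cr$. Therefore
\[
|\EE(\cR_m(\alpha\Delta+\kappa);A)|\le C|e_m|/b+CL^{-\eps}r/b.
\]
Combine this with \eqref{Vtilde}, \eqref{early} and $\EE|Z_N-1|\le2N\sqrt b$ to get
\[
|\tilde z\,\EE(V_N;A)-\PP(A)|\le\big(CL^{-\eps}+o(1)\big)\frac rb+C(N,L)\,b^{1/2-\alpha}.
\]
Divide by $|\tilde z|$ and use \eqref{ztilde}. Choosing $L$ large and then $b$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $S^0$ is transient, then $\sup_sG_R(s)<\infty$ for every $R$. Proposition \ref{upper} with $\tau=1$ gives $\sum_nf_R(S_n-S_1)<\infty$ a.s.\ for every $R$. So $S$ is transient.

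Suppose that $S^0$ is recurrent, and fix $R>0$. Then $G_R(s)\to\infty$ as $s\uparrow1$. By \eqref{weak}, $\int b^{-\chi}d\nu_R\le CG_R(s)^\chi=o(G_R(s))$. Integrating Lemma \ref{lower} gives, for $A\in\FF_N$,
\begin{equation}\label{firstmoment}
\liminf_{s\uparrow1}\frac1{G_R(s)}\EE\Big(\sum_{n\ge N}s^{n-N}f_R(S_n);A\Big)\ge c\,\PP(A).
\end{equation}
Fix $N'\ge N$. On $A$, let $\tau$ be the first $n\ge N'$ with $S_n\in[-R,R]^d$, and set $\tau=\infty$ off $A$. The expectation in \eqref{firstmoment} is at most
\[
N'+2^d\,\EE\Big(\sum_{j\ge0}s^jf_{4R}(S_{\tau+j}-S_\tau);\tau<\infty\Big)\le N'+CG_{4R}(s)\PP(\tau<\infty)^{1-1/q}.
\]
Also $G_{4R}(s)\le CG_R(s)$. To see this, cover $[-4R,4R]^d$ by $16^d$ cubes of side $R/2$, and apply the Markov property of $S^0$ at its first visit to each cube.

Let $E$ be the event that $S$ visits $[-R,R]^d$ infinitely often. Letting $s\uparrow1$ and then $N'\to\infty$ gives
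\[
\PP(A)\le C\,\PP(A\cap E)^{1-1/q}\qquad\text{for all }A\in\textstyle\bigcup_N\FF_N.
\]
The constant does not depend on $N$, so by approximation this also holds for $A=E^c$. Hence $\PP(E)=1$ for every $R>0$.
\end{proof}

\subsection{Proof for the critical regime in dimension 2}\label{critical}

\begin{proposition}\label{crittwo}
If $\alpha=1/2$ and \eqref{ND} holds, then $S$ is transient. If $A(2)$ also holds, then $\liminf\log\|S_n\|/\log n\ge1/2$ a.s.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1/50)$. Constants may depend on $\eps$ and $\mu$. For large $k$, put
\[
N=2^k,\qquad R_k=N^{1/2-7\eps},\qquad T=N^{1-8\eps},\qquad s=1-1/T.
\]
Let $\nu(d\theta)=\prod_{j=1}^2(1-R_k|\theta_j|)^+d\theta$, and define
\[
I=\int_{[-1,1]^2}\Big|\sum_{n=N}^{3N-1}\EE Z_n\Big|\,d\theta,\qquad H=\int_{\|\theta\|\le1/(2R_k)}\frac{d\theta}b,\qquad G=\int\frac r{b^2}\,d\nu.
\]
Since $r\ge\max(1/T,c\|\theta\|^2)$, the Cauchy--Schwarz inequality gives
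\begin{equation}\label{CS}
H^2\le4G\int_{\|\theta\|\le1}\frac{d\theta}r\le CkG.
\end{equation}
By \eqref{mart}, $\EE|D_n/a_n|^2\le C\sigma^2\log(2n)$. Doob's inequality on dyadic intervals yields
\begin{equation}\label{supDelta}
\EE\sup_{n\ge N}|\Delta_n|\le C\sigma\sqrt{k/N}.
\end{equation}

\emph{Step 1: we show that $I\le C(1+H)/k^2$.} By the term $l=1$ in \eqref{cf}, the region $\|\theta\|>k/\sqrt N$ contributes $O(1/N)$ to $I$. Summing \eqref{onestep} and using \eqref{supDelta} gives
\[
|\psi|\,\Big|\sum_{n=N}^{3N-1}\EE Z_n\Big|\le2+C\sqrt{|\psi|Nk}.
\]
So the region where $\|\theta\|\le k/\sqrt N$ and $|\psi|\ge N^{\eps-1}$ contributes $O(k^{5/2}N^{-\eps/2})$.

Let $E$ be the remaining region, and put $\Sigma(\theta)=\sum_{l\le N^{1/7}}l^{-3}\sigma^2(l\theta)$. By \eqref{cf}, it suffices to bound $N\int_Ee^{-cN\Sigma}d\theta$.

The function $\sigma$ is even and subadditive, because $2\sigma^2(\theta)=\EE|1-e^{\ii\theta\cdot(\Theta_1-\Theta_2)}|^2$. Average the inequality $\sigma^2(2^j\theta)\le2\sigma^2(l\theta)+2\sigma^2((l+2^j)\theta)$ over $2^j\le l<2^{j+1}$, and sum over $j$. Since $6\eps<1/7$, this gives
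\[
\sum_{0\le j\le6\eps k}4^{-j}\sigma^2(2^j\theta)\le C\Sigma(\theta).
\]
Next, $|\phi(2\theta)-\phi(\theta)^2|\le\sigma^2(\theta)$ implies $|\psi(2\theta)|\le2|\psi(\theta)|+\sigma^2(\theta)$. So the numbers $y_j=4^{-j}|\psi(2^j\theta)|$ satisfy $y_{j+1}\le y_j/2+4^{-j}\sigma^2(2^j\theta)$.

Let $\mathcal J$ be the set of integers in $[5\eps k,6\eps k]$, and let $J=|\mathcal J|\asymp k$. On $E$,
\[
\sum_{j\in\mathcal J}y_j\le2N^{-5\eps}|\psi|+C\Sigma\le2/N+C\Sigma.
\]
By convexity of the exponential, there is $c'>0$ such that, on $E$,
\[
e^{-cN\Sigma}\le C\exp\Big(-c'N\sum_{j\in\mathcal J}y_j\Big)\le\frac CJ\sum_{j\in\mathcal J}e^{-t_j|\psi(2^j\theta)|},\qquad t_j=c'NJ4^{-j}.
\]
For large $k$ and $j\in\mathcal J$, we have $t_j\le T$, and $2^jE$ lies in the ball of radius $1/(2R_k)$. Changing variables in each term gives
\[
N\int_Ee^{-cN\Sigma}d\theta\le\frac C{J^2}\int_{\|\theta\|\le1/(2R_k)}\sum_{j\in\mathcal J}t_je^{-t_j|\psi(\theta)|}\,d\theta.
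\]
The $t_j$ form a geometric sequence, so the last sum is at most $C\min(T,1/|\psi|)\le C/b$. This completes Step 1.

\emph{Step 2: two bounds on hitting probabilities.} Let
\[
h(t)=\int_{-1}^1(1-|u|)e^{\ii ut}du=\frac{4\sin^2(t/2)}{t^2}.
\]
Put $f(x)=h(x_1)h(x_2)$ and $F(x)=\prod_{j=1}^2(h(x_j)+h(x_j+\pi))$. Since $F(x)\asymp\prod_j(1+x_j^2)^{-1}$, we have $f(x-y)\le CF(x)$ for $\|y\|\le1$. The integral formula for $h$ gives
\begin{equation}\label{Fsum}
\sum_{n=N}^{3N-1}\EE F(S_n/R)\le4R^2I,\qquad R\ge1.
\end{equation}
Let $P_k(R)$ be the probability that $\|S_n\|\le R$ for some $n\in[N,2N)$. By \eqref{Fsum},
\begin{equation}\label{hit1}
P_k(R)\le CR^2I,\qquad R\ge1.
\end{equation}

Let $\tau$ be the first $n\in[N,2N)$ with $\|S_n\|\le R_k$, or $\infty$ if there is none. By \eqref{VW} and \eqref{Fsum},
\[
GP_k(R_k)-\int\frac{\EE(|W_\tau|;\tau<\infty)}b\,d\nu\le\frac1{R_k^2}\EE\Big(\sum_{j\ge0}s^jf\Big(\frac{S_{\tau+j}-S_\tau}{R_k}\Big);\tau<\infty\Big)\le CI+Ts^N.
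\]
By \eqref{supDelta}, $\EE(|W_\tau|;\tau<\infty)\le CT\sigma\sqrt{k/N}$. Also $\sigma/b\le4/\sigma\le C/\|\theta\|$. So the integral on the left is at most $CT\sqrt{k/N}/R_k=C\sqrt kN^{-\eps}$. Therefore
\begin{equation}\label{hit2}
GP_k(R_k)\le CI+Ck^{-2}.
\end{equation}

\emph{Step 3: conclusion.} Step 1 and \eqref{CS} give $I\le C(1+\sqrt{kG})/k^2$. Fix $R\ge1$. If $G<1$, then \eqref{hit1} gives $P_k(R)\le CR^2k^{-3/2}$. If $G\ge1$, then \eqref{hit2} gives $P_k(R)\le P_k(R_k)\le Ck^{-3/2}$ for large $k$. Hence $\sum_kP_k(R)<\infty$, and $S$ is transient.

Under $A(2)$ we have $b\le1/T+C\|\theta\|^2$, so $H\ge c\log(T/R_k^2)\ge ck$. By \eqref{CS}, $G\ge1$ for all large $k$, and thus $\sum_kP_k(R_k)<\infty$. It follows that a.s.\ $\|S_n\|>(n/2)^{1/2-7\eps}$ for all large $n$. Let $\eps\downarrow0$.
\end{proof}

\subsection{Proof for dimension 1}\label{dimone}

\begin{proof}[Proof of Theorem \ref{line}(ii)]
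The function $Q$ is decreasing, tends to $0$, and satisfies $Q(x/t)\le\max(t,t^2)Q(x)$. Since $\mu$ is centered, $|\psi(\theta)|\le2Q(1/|\theta|)$.

Let $U(x)=\EE(X_1^2;|X_1|\le x)$. Condition \eqref{reg} says that $Q(x)\le CU(x)/x^2$ for large $x$. We also have $(xQ(x))'=-U(x)/x^2$ a.e., $\re\psi(\theta)\ge c\theta^2U(1/|\theta|)$, and $\sigma^2=2\re\psi-|\psi|^2$. After rescaling the steps, there is therefore $\beta\in(1,2]$ such that
\begin{equation}\label{scaling}
x^\beta Q(x)\text{ is nonincreasing on }[1,\infty),\qquad\sigma^2(\theta)\ge cQ(1/|\theta|)\ \text{ for }0<|\theta|\le1.
\end{equation}

Fix a forest with the properties in Lemma \ref{yule}, and fix the values of $\Theta_1,\dots,\Theta_N$. Write $\PP'$ for the conditional law. Constants may depend on $\alpha$, $\mu$ and the forest, but not on $N$ or on the fixed spins. The parameter $y$ below is taken large depending on all of these. Put
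\[
x_n=yn^\alpha,\qquad q_n=Q(x_n),\qquad\Lambda_n=\sum_{i\le n}q_i,\qquad J_y=\{n:1\le\Lambda_n\le2\}.
\]
By \eqref{series}, $\Lambda_n\to\infty$, and by \eqref{scaling}, $q_n\le Cy^{-\beta}$. Hence $\min J_y\ge y$ and $\sum_{n\in J_y}q_n\ge1/2$ for large $y$. Let $\delta=\alpha(\beta-1)$ and $\theta_0=1/(4K)$, with $K$ from Lemma \ref{yule}.

\emph{Step 1: a Fourier bound.} We claim that, if $m\ge\sqrt y$, $n-m\ge n^\delta$ and $1\le|t|\le\theta_0x_n$, then
\begin{equation}\label{product}
\prod_{m<i\le n}|\phi(|c_{i,n}|t/x_n)|\le e^{-c|t|^\beta(\Lambda_n-\Lambda_m)}+e^{-c\sqrt y-c|t|/y}.
\end{equation}
For regular $i$, the argument of $\phi$ has modulus between $|t|/(Kx_i)$ and $K|t|/x_i$.

Suppose first that $K|t|\le x_m$. By \eqref{scaling}, each regular factor is at most $e^{-c|t|^\beta q_i}$. Partition $(m,n]$ into intervals $(j,j']$ with $j'\le4j$ and $j'-j\ge(j')^\delta$. On each of them, $q_i$ varies by a bounded factor. By Lemma \ref{yule}(iii), the sum of $q_i$ over regular $i\in(m,n]$ is at least $c(\Lambda_n-\Lambda_m)$.

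Otherwise, let $j$ be minimal with $K|t|\le x_j$. Then $m<j\le n/2$ and $j\ge|t|/y$. For regular $i\in(j,2j]$, the modulus of the argument lies in $[1/(4K^2),1]$. So the product is at most $e^{-cj}$. This proves \eqref{product}. Note that the integral over $t$ of the last term in \eqref{product} tends to $0$ as $y\to\infty$.

\emph{Step 2: a local lower bound.} We claim that there is a deterministic $R$ such that, for large $y$,
\begin{equation}\label{llt}
x_n\PP'(|S_n|\le R)\ge c,\qquad n\in J_y.
\end{equation}
For $n\in J_y$ and $|t|\le1$, Lemma \ref{yule}(ii) and summation by parts give
\[
\sum_{i\le n}|\psi(|c_{i,n}|t/x_n)|\le2|t|\sum_{i\le n}M_i^2q_i\le C|t|.
\]
So the laws of $S_n/x_n$ given the forest are tight. Let $\mathcal K$ be the compact set of their limit points as $y\to\infty$ with $n\in J_y$.

Since $\alpha\ge1/2$ and $M_i=O(\sqrt i)$, we have $\max_i|c_{i,n}|/x_n\le C/y$. Thus the limit points are the same under $\PP'$, and they are infinitely divisible, being limits of a null array. By \eqref{product} with $m=\lceil\sqrt y\rceil$, each $\nu\in\mathcal K$ satisfies $|\hat\nu(t)|\le e^{-c|t|^\beta}$ for $|t|\ge1$. Hence $\nu$ has a continuous density $g_\nu$, and $\nu\mapsto g_\nu(0)$ is continuous on $\mathcal K$.

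Since $\beta>1$, the L\'evy process associated with $\nu$ has unbounded variation. The law of such a process at any positive time has support $\RR$ \cite[Theorem 24.10(i)]{Sa}. Thus $\nu=\nu'*\nu'$, where $\nu'$ has full support and a continuous density. This implies $g_\nu(0)>0$, and so $\min_{\mathcal K}g_\nu(0)>0$.

Let $a=\theta_0/4$ and $h(x)=(1-x^2/R^2)(\sin(ax)/(ax))^4$, with $R$ so large that $\int h>0$. Then $h\le\mathbf 1_{[-R,R]}$, and its Fourier transform is continuous and supported in $[-\theta_0,\theta_0]$. By Fourier inversion and \eqref{product}, $x_n\EE'h(S_n)\to g_\nu(0)\int h$ along any sequence with limit law $\nu$. This proves \eqref{llt}.

\emph{Step 3: weighted visits.} Let $L_m=\sum_{n\in J_y,\,n\ge m}q_nx_n\mathbf 1_{\{|S_n|\le R\}}$. By \eqref{llt}, $\EE'L_1\ge c$.

Fix $m\in J_y$. There are $O(m^\delta)$ times $n\ge m$ with $n-m<n^\delta$, and each has weight $q_nx_n\le Cx_m^{1-\beta}\le Cm^{-\delta}$. For the other times, use \eqref{esseen} and \eqref{product}. We obtain
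\[
\EE'(L_m\mid\Theta_1,\dots,\Theta_m)\le C+C\sum_{n\in J_y,\,n>m}\frac{q_n}{(\Lambda_n-\Lambda_m)^{1/\beta}}\le C+C\int_0^2t^{-1/\beta}dt\le C.
\]
Decomposing according to the first visit in $J_y$ gives $\PP'(|S_n|\le R\text{ for some }n\in J_y)\ge c$. Since $\min J_y\to\infty$, it follows that $\PP'(|S_n|\le R\text{ infinitely often})\ge c$.

The constant does not depend on $N$ or on the fixed spins. By L\'evy's zero-one law, applied given the forest, $S$ is recurrent.
\end{proof}

\subsection{Proof of the main results}\label{final}

Theorem \ref{main}(i) and Theorem \ref{line} have been proved above.

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
The first two coordinates of $S$ form a genuinely two-dimensional SRRW, so we may assume $d=2$. If $\mu$ is carried by an affine line, that line misses the origin, and $\|S_n\|\ge cn$. This case cannot occur under $A(2)$.

Otherwise, the support of $\Theta_1-\Theta_2$ spans $\RR^2$. Then $\sigma^2(\theta)=\EE(1-\cos(\theta\cdot(\Theta_1-\Theta_2)))\ge c\|\theta\|^2$ near $0$, and \eqref{ND} holds after rescaling the steps. Propositions \ref{supertwo} and \ref{crittwo} give (ii) and the lower bound in (iii).

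For the upper bound in (iii), \eqref{mart} and Doob's inequality give $\EE\max_{n\le2^k}\|S_n\|^2\le Ck2^k$. Markov's inequality and the Borel--Cantelli lemma complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under $A(2)$, the walk $S^0$ is recurrent if and only if $d\le2$ \cite[Section 5.4]{D}. So Theorem \ref{main} covers all cases except $d=1$ with $\alpha\ge1/2$. That case follows from Theorem \ref{line}(i) and (ii).
\end{proof}

\end{document}
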